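\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\elll}{\mathrm{ell}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
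\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ang}{ang}

\begin{document}

\title{Multiplicity formula without the stable trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\Q$. We give a short proof of Peng's formula for the traces of Hecke operators attached to a single discrete series representation. The proof does not use the stable trace formula, the weighted fundamental lemma or the local trace formula. We show that each stable term is an average of Arthur's $L^2$-Lefschetz numbers over inner forms. The stable terms are therefore virtual characters, and Jacquet modules at one split prime reduce the formula to its regular semisimple part. The stable $L^2$-Lefschetz formula follows as well.
\end{abstract}

\maketitle

\section{Introduction}

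Let $G$ be a connected reductive group over $\Q$, and let $\pi$ be a discrete series representation of $G(\R)$. A function $h$ in the Hecke algebra $\mathcal H(G(\A_{\fin}))$ acts on the multiplicity space of $\pi$ in the discrete automorphic spectrum by an operator $R_{\disc}(\pi,h)$ of finite rank. If $h$ is the idempotent $1_{K_0}$ of an open compact subgroup $K_0$, the trace of this operator is the multiplicity $m_{\disc}(\pi,K_0)$ of $\pi$ at level $K_0$. One would like to express these traces as finite sums.

\medskip
The first formulas are due to Selberg \cite{Se} for $SL_2$, to Langlands \cite{L1} for compact quotients, and to Osborne and Warner \cite{OW} in real rank one. For general $G$, Arthur \cite{A1} computed the sum of the traces over an $L$-packet. His method does not separate the members of the packet, because the pseudo-coefficient of one representation picks up unipotent terms. Kottwitz rewrote Arthur's formula in terms of explicit stable distributions on endoscopic groups, in a manuscript that we know only through \cite[\S5.4]{Mo} and \cite{Sp}. Spallone and Wakatsuki conjectured that the same distributions give the trace for a single representation \cite[Conjecture 1]{Sp}. This is the main theorem of Peng \cite{P}.

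\begin{theorem}\label{thm:main}
Suppose that the highest weight attached to $\pi$ is regular. Then for every $h\in\mathcal H(G(\A_{\fin}))$,
\begin{multline*}
\tr R_{\disc}(\pi,h)=\sum_{G'\in\mathcal E_{\elll}(G)}\iota(G,G')\sum_{\phi'}\sum_{M'\in\mathcal L^{G'}}(-1)^{\dim(A_{M'}/A_{G'})}|W_0^{M'}||W_0^{G'}|^{-1}\\
\times\sum_{\delta\in\{M'(\Q)\}}P(M',\phi')\,S\Phi_{M'}(\phi',\delta)\,(h')^{M'}(\delta),
\end{multline*}
where $P(M',\phi')=|\mathcal S_{\phi'}|^{-1}\Delta(\phi',\pi)\tau(M')$. For $h=1_{K_0}$, this is a formula for $m_{\disc}(\pi,K_0)$.
\end{theorem}

Here $h'$ is the transfer of $h$, and $\phi'$ runs over the parameters of $G'(\R)$ lying over that of $\pi$. The terms are defined in sections \ref{sec:pre} and \ref{sec:stable}. In \cite{P} only one $\phi'$ is displayed for each $G'$, and the measures and the normalization at singular $\delta$ are left implicit. We sum over all $\phi'$, and we use Kottwitz's normalization, as in the conjecture.

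\medskip
Peng starts from Arthur's stabilization of the trace formula \cite{A3,A4}, and computes its archimedean terms by stabilizing the spectral side of the local trace formula. The recursive method of Ferrari \cite{Fe} and Dalal \cite{D} has the same starting point. Arthur's stabilization rests in turn on the weighted fundamental lemma. This was proved for split groups by Chaudouard and Laumon, and a proof in general has appeared only recently \cite{HD}; see also \cite{GP}.

\medskip
We use none of these results. Our proof has three steps.
\begin{enumerate}
\item The stable term of a quasisplit group is the average of Arthur's formula over the pure inner twists that are trivial at all finite places (Proposition \ref{prop:average}). This is a count in Galois cohomology. It shows that the stable terms are virtual characters.
\item The theorem holds if $h$ has regular support at one prime (Proposition \ref{prop:regular}). Only tori occur here, and the proof is Fourier inversion on a finite group.
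\item At a suitable split prime, the value of each of our virtual characters at the unit element is determined by its values at functions with regular support. The rule that determines it commutes with transfer (Proposition \ref{prop:unit}).
\end{enumerate}
Thus we never compute a unipotent term of a pseudo-coefficient, and we never compare singular terms of $G$ and $G'$. A reader who grants the stable trace formula, as Peng does, needs only the first step; see Remark \ref{rem:short}.

We quote Arthur's evaluation \cite{A1} of the invariant trace formula, Shelstad's character identities, the existence of transfer (which is needed to state the theorem), and standard Galois cohomology. These are also used in \cite{P}. We need in addition some classical facts on unramified principal series.

\medskip
Several of the ideas have earlier sources. The simultaneous use of inner forms is due to Vogan and Kottwitz, and was developed by Arthur \cite{A2}. Relations like those of Lemma \ref{lem:count}(a),(b) occur in Kottwitz's work \cite[\S5.4]{Mo}. The second step is modelled on the stabilization of elliptic terms by Langlands \cite{L2} and Kottwitz \cite{K4}. The test functions of the third step are Flicker's regular functions \cite{Fl}, or Labesse's elementary functions \cite{La}. Arguments with Jacquet modules and unitary principal series were used by Clozel \cite{Cl} and Hales \cite{H} in their work on the fundamental lemma.

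\medskip
The paper is arranged as follows. Section \ref{sec:pre} contains the notation and a counting lemma, and section \ref{sec:inv} recalls Arthur's formulas. The three steps are carried out in sections \ref{sec:stable}, \ref{sec:reg} and \ref{sec:split}. We combine them in section \ref{sec:proof}, and deduce the stable Lefschetz formula in section \ref{sec:lef}.

\section{Preliminaries on cuspidal groups and $K$-groups}\label{sec:pre}

\subsection{Notation}
We write $\Gamma$ and $\Gamma_v$ for the absolute Galois groups of $\Q$ and $\Q_v$, and $\ker^1$ for the locally trivial part of $H^1(\Q,\cdot)$. The letter $p$ always denotes a finite place. Let $H$ be a connected reductive group over $\Q$. Then $A_H$ is the $\Q$-split component of its center, $\tau(H)$ its Tamagawa number, $W_0^H$ its relative Weyl group, $\mathcal L^H$ the set of Levi subgroups containing a fixed minimal one, and $D^H$ the Weyl discriminant. We write $H_\gamma$ for the connected centralizer of a semisimple element $\gamma$, and $H_x$ for the twist of $H$ by a class $x\in H^1(F,H)$.

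We call $H$ \emph{cuspidal} if it has a maximal $\R$-torus $B_H$ such that $B_H/A_H$ is anisotropic. This property passes to inner forms, and from a torus to its subtori. For cuspidal $H$ we put
\[
k(H)=|\im(H^1(\R,B_{H,\ssc})\to H^1(\R,B_H))|,\qquad d(H)=|\ker(H^1(\R,B_H)\to H^1(\R,H))|,
\]
where $B_{H,\ssc}$ is the preimage of $B_H$ in $H_{\ssc}$. If $\phi$ is a discrete parameter of $H(\R)$, its packet $\Pi_\phi(H)$ has $d(H)$ elements, and its component group $\mathcal S_\phi$ has order $k(H)$. Let $q(H)$ be half the dimension of the symmetric space of $H_{\ssc}(\R)$, and let $q^*(H)$ be the same number for the quasisplit inner form. Kottwitz's signs satisfy $e_\infty(H)=(-1)^{q(H)-q^*(H)}$ and $\prod_v e_v(H)=1$ \cite{K2}.

We choose measures on $H(\A_{\fin})$ and $H(\R)/A_H(\R)^0$ which give $H(\Q)A_H(\R)^0\backslash H(\A)$ the volume $\tau(H)$, and we transport them to inner forms. We put
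\[
V(H)=\vol(\overline H(\R)/A_H(\R)^0),
\]
where $\overline H$ is the real inner form that is compact modulo $A_H$.

A \emph{cover} of $H$ is a central extension $\widetilde H$ by an induced torus $Z$, together with a unitary character $\zeta$ of $Z(\Q)\backslash Z(\A)$. All our groups may carry a cover, which we omit from the notation. Representations and test functions then live on $\widetilde H$, and transform under $Z$ by $\zeta$ and $\zeta^{-1}$. Conjugacy classes, centralizers, measures and constants are always those of $H$. Local and rational points of $H$ lift to $\widetilde H$, and each global term below is independent of the rational lift at which it is evaluated.

Throughout, $G$ is cuspidal. The trivial cover gives the setting of \cite{A1,Sp}. In \cite[\S8]{P} one has a group with discrete series and a central induced torus containing the $\R$-split part of the center; this is a cover of a cuspidal group. After twisting by a positive character of $G(\A)/G(\A)^1$, we assume that $\pi$ is unitary. Automorphic forms are taken to transform under $A_G(\R)^0$ by the central character of $\pi$.

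\subsection{Galois cohomology}
We use the following theorems of Kottwitz \cite[\S\S4--5]{K3}, \cite[\S\S1, 2, 10]{K4}, \cite{K5}, in the functorial form given in \cite{B}. The group $\pi_1(H)_{\Gamma,\tors}$ is dual to $\pi_0(Z(\widehat H)^\Gamma)$, and $\ker^1(H)$ is dual to $\ker^1(Z(\widehat H))$. The sequence
\begin{equation}\label{eq:kott}
H^1(\Q,H)\longrightarrow\bigoplus_vH^1(\Q_v,H)\longrightarrow\pi_1(H)_{\Gamma,\tors}
\end{equation}
is exact, and each nonempty fiber of the first map has $|\ker^1(H)|$ elements. One has $\tau(H)=|\pi_1(H)_{\Gamma,\tors}|/|\ker^1(H)|$. If $H$ is cuspidal, the map $H^1(\R,B_H)\to H^1(\R,H)$ is onto, so its fiber over $x$ has $d(H_x)$ elements.

For cuspidal $H$ the groups $Z(\widehat H)^\Gamma\subset Z(\widehat H)^{\Gamma_\infty}$ have the same dimension. We put
\[
b(H)=[Z(\widehat H)^{\Gamma_\infty}:Z(\widehat H)^\Gamma]\cdot|\ker^1(Z(\widehat H))|.
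\]

\begin{lemma}\label{lem:count}
Let $H$ be cuspidal.
\begin{itemize}
\item[(a)] $|H^1(\R,B_H)|=b(H)k(H)\tau(H)$.
\item[(b)] If $M$ is a cuspidal Levi subgroup of $H$, then $b(M)=b(H)$.
\item[(c)] For every $y\in\bigoplus_pH^1(\Q_p,H)$,
\[
\tau(H)\sum_{x\in H^1(\Q,H),\ x\mapsto y}d(H_x)=|H^1(\R,B_H)|.
\]
In particular, $y$ comes from $H^1(\Q,H)$.
\item[(d)] If $H$ is a torus, then $H^2(\Q,H)\to\bigoplus_pH^2(\Q_p,H)$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $X_*(B_H)_{\Gamma_\infty}\to\pi_1(H)_{\Gamma_\infty}\to\pi_1(H)_\Gamma$ are onto, and the three groups have the same rank $\dim A_H$. So the kernels are finite, and the maps of torsion subgroups
\begin{equation}\label{eq:onto}
H^1(\R,B_H)\longrightarrow\pi_1(H)_{\Gamma_\infty,\tors}\longrightarrow\pi_1(H)_{\Gamma,\tors}
\end{equation}
are onto. Their kernels have orders $k(H)$ and $[Z(\widehat H)^{\Gamma_\infty}:Z(\widehat H)^\Gamma]$. This gives (a).

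The sum in (c) counts the pairs $(x,t)$, with $t\in H^1(\R,B_H)$, such that $x$ localizes to the image of $(t,y)$. By \eqref{eq:kott}, the $t$ that occur form one fiber of the composite \eqref{eq:onto}, and each occurs $|\ker^1(H)|$ times. This gives (c).

For (b), let $Q=Z(\widehat M)/Z(\widehat H)$. The simple coroots outside $M$ give a basis of $X^*(Q)$ permuted by $\Gamma$. Hence $\ker^1(Q)=1$, and $Q^{\Gamma'}$ is connected for $\Gamma'=\Gamma$ or $\Gamma_v$. It follows that $Z(\widehat M)^{\Gamma'}\to Q^{\Gamma'}$ is onto, and that
\[
1\to H^1(\Gamma',Z(\widehat H))\to H^1(\Gamma',Z(\widehat M))\to H^1(\Gamma',Q)
\]
is exact. So the two groups $\ker^1$ agree. The tori $Q^\Gamma\subset Q^{\Gamma_\infty}$ have the same dimension by cuspidality. They are therefore equal, and the two indices agree as well.

For (d), we use the Tate--Nakayama sequence
\[
\bigoplus_vH^1(\Q_v,H)\to X_*(H)_{\Gamma,\tors}\to H^2(\Q,H)\to\bigoplus_vH^2(\Q_v,H)\to\Hom(X^*(H)^\Gamma,\Q/\Z).
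\]
The first map is onto by \eqref{eq:onto}, so the third is injective. The last is injective on $H^2(\R,H)$, by local duality and because $X^*(H)^\Gamma=X^*(H)^{\Gamma_\infty}$. A global class that vanishes at all $p$ thus vanishes at $\infty$, and is zero.
\end{proof}

\subsection{$K$-groups and transfer}\label{sec:transfer}
We recall the facts we need from \cite[\S2]{A2} and \cite[\S4]{A3}. Let $E_F(G)$ be the image of $H^1(F,G_{\ssc})$ in $H^1(F,G)$. For a maximal torus $T$, let $E_F(T)$ be the image of $H^1(F,T_{\ssc})$ in $H^1(F,T)$. The set $E_{\Q_p}(G)$ is trivial, and $E_\Q(G)\to E_\R(G)$ is bijective. The $K$-group of $G$ is
\[
\mathbf G=\coprod_{\alpha\in E_\Q(G)}G_\alpha .
\]
Each $G_\alpha(\A_{\fin})$ is identified with $G(\A_{\fin})$, up to inner automorphism. Let $\gamma\in\mathbf G(F)$ be strongly regular, with centralizer $T$. Twisting, written $x\mapsto x\gamma$, is a bijection from $E_F(T)$ onto the set of conjugacy classes of $\mathbf G(F)$ in the stable class of $\gamma$. Here $F$ is $\Q$ or $\Q_v$, and $\mathbf G(\Q_p)$ means $G(\Q_p)$.

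Let $\mathcal E_{\elll}(G)$ be the set of classes of elliptic endoscopic data, and put
\[
\iota(G,G')=\tau(G)\tau(G')^{-1}|\Out_G(G')|^{-1}.
\]
Passing to a cover of $G$ changes neither the endoscopic data nor the sets $E_F$, since $Z$ is induced. We fix unitary auxiliary data for each $G'$; they equip $G'$ with a cover. We omit $\Delta_{IV}$ from the transfer factors of \cite{LS}, so that they have absolute value $1$ on matching pairs. They extend to $\mathbf G$, and are normalized so that
\begin{equation}\label{eq:product}
\Delta_\infty(\delta,\gamma)\Delta_{\fin}(\delta,\gamma)=1\qquad\text{for matching }\delta\in G'(\Q),\ \gamma\in\mathbf G(\Q)
\end{equation}
(\cite[\S6.4]{LS}, \cite[\S4]{A3}).

Write $h_G(\gamma)=|D^G(\gamma)|^{1/2}O_\gamma(h)$ for the normalized orbital integral. By \cite{W,N}, each $h\in\mathcal H(G(\A_{\fin}))$ has a transfer $h'\in\mathcal H(G'(\A_{\fin}))$, whose normalized stable orbital integral at a strongly $G$-regular $\delta$ is $\sum_\gamma\Delta_{\fin}(\delta,\gamma)h_G(\gamma)$. For given $G'$ and almost all $p$, the unit $1_{K_p}$ of the spherical Hecke algebra transfers to the unit $1_{K'_p}$. If $G$ and its cover are unramified at $p$ but $G'$ is ramified there, then $1_{K_p}$ transfers to $0$ \cite[Proposition 7.5]{K4}. Only finitely many elliptic $G'$ are unramified outside a given finite set \cite[Chapter VIII]{L2}.

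\section{Discrete series and the invariant trace formula}\label{sec:inv}

This section recalls the results of \cite{A1}. For covers, the trace formula is that of \cite[\S\S2--3]{A3}, and the corresponding extension of \cite{A1} is in \cite[\S6]{D}.

Let $H$ be cuspidal. Let $f_\pi$ be a pseudo-coefficient of a discrete series representation $\pi$ of $H(\R)$, and put
\[
L^H(\pi,h)=\sum_\Pi m_{\disc}(\Pi)\tr\Pi_\R(f_\pi)\tr\Pi_{\fin}(h),
\]
the sum being over the discrete automorphic spectrum. Only those $\Pi$ with the infinitesimal character of $\pi$ contribute, and there are finitely many of them at each level. As $f_\pi$ is cuspidal and this infinitesimal character is regular, $L^H(\pi,h)$ is the spectral side of the invariant trace formula at $f_\pi h$ \cite[\S3]{A1}. If the highest weight is regular, $f_\pi$ has trace zero on every irreducible unitary representation other than $\pi$ (Vogan; see \cite[\S6]{D}). In that case
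\begin{equation}\label{eq:regwt}
L^H(\pi,h)=\tr R_{\disc}(\pi,h).
\end{equation}

For strongly regular $\gamma\in H(\R)$ and a discrete parameter $\phi$, put
\[
\Phi(\pi,\gamma)=|D^H(\gamma)|^{1/2}\Theta_\pi(\gamma^{-1}),\qquad\Phi(\phi,\gamma)=\sum_{\pi\in\Pi_\phi(H)}\Phi(\pi,\gamma).
\]
Note that $\Theta_\pi(\gamma^{-1})=\overline{\Theta_\pi(\gamma)}$. Let $M\in\mathcal L^H$. A semisimple $\gamma\in M(\Q)$ is called \emph{$\R$-elliptic} if $I=M_\gamma$ is cuspidal and $A_I=A_M$. Then $M$ is cuspidal, and we may take $B_M=B_I$. The function $|D^M(t)|^{-1/2}\Phi(\phi,t)$ extends continuously to $B_M(\R)$ \cite[\S4]{A1}, and we write $\Phi_M(\phi,\gamma)$ for its value at $\gamma$. Let $\iota^M(\gamma)$ be the index of $I(\Q)$ in the centralizer of $\gamma$ in $M(\Q)$, and let $h_M$ be the constant term of $h$. Arthur's formula \cite[Theorem 6.1]{A1} reads
\begin{multline}\label{eq:arthur}
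\sum_{\pi\in\Pi_\phi(H)}L^H(\pi,h)=\sum_{M\in\mathcal L^H}(-1)^{\dim(A_M/A_H)}\frac{|W_0^M|}{|W_0^H|}\\
\times\sum_\gamma\frac{(-1)^{q(M_\gamma)}\tau(M_\gamma)d(M_\gamma)}{\iota^M(\gamma)V(M_\gamma)}\,\Phi_M(\phi,\gamma)\,O_\gamma(h_M).
\end{multline}
Here $\gamma$ runs over the $\R$-elliptic conjugacy classes of $M(\Q)$, and $O_\gamma$ is the integral over $M_\gamma(\A_{\fin})\backslash M(\A_{\fin})$. Only finitely many terms are nonzero.

For a single $\pi$ we need only the following case. Suppose that $h=h^ph_p$, where $h_p$ is supported on strongly regular elements. The geometric side at $f_\pi h$ is
\[
\sum_{M\in\mathcal L^H}\frac{|W_0^M|}{|W_0^H|}\sum_\gamma a^M(S,\gamma)\,I_M(\gamma,f_\pi)\,h_H(\gamma),
\]
where $\gamma$ runs over strongly $H$-regular classes in $M(\Q)$ \cite[\S3]{A1}. Let $T$ be the centralizer of $\gamma$, and put $\varepsilon(T)=(-1)^{\dim(A_T/A_H)}$. The coefficient $a^M(S,\gamma)$ is $\tau(T)$ if $A_T=A_M$, and $0$ otherwise. In the first case, $I_M(\gamma,f_\pi)$ equals $\varepsilon(T)V(T)^{-1}\Phi(\pi,\gamma)$ if $T$ is cuspidal, and $0$ otherwise (\cite[\S4]{A1}, \cite[\S2.1]{D}). Since $M$ is then the centralizer of $A_T$, the two sums merge, and
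\begin{equation}\label{eq:regular}
L^H(\pi,h)=\sum_\gamma\frac{\varepsilon(T)\tau(T)}{V(T)}\,\Phi(\pi,\gamma)\,h_H(\gamma).
\end{equation}
The sum is over the strongly regular classes of $H(\Q)$ whose centralizer $T$ is cuspidal.

\section{Global stable terms}\label{sec:stable}

Let $H$ be cuspidal and quasisplit. For $M\in\mathcal L^H$, let $\{M(\Q)\}$ be the set of $\R$-elliptic stable classes of $M(\Q)$, in the sense of \cite{K1}. Let $\delta$ represent such a class, let $C$ be its full centralizer in $M$, and let $I=M_\delta$. Put $\bar\iota^M(\delta)=|(C/I)(\Q)|$. We define
\begin{align}
S\Phi_M(\phi,\delta)&=\frac{(-1)^{q^*(I)}k(M)}{\bar\iota^M(\delta)V(I)}\,\Phi_M(\phi,\delta),\notag\\
h^M(\delta)&=\sum_y\Big(\prod_pe_p(I_y)\Big)O_{\delta_y}(h_M).\label{eq:SO}
\end{align}
Here $y$ runs over the kernel of $\bigoplus_pH^1(\Q_p,I)\to\bigoplus_pH^1(\Q_p,M)$, and $\delta_y\in M(\A_{\fin})$ is the twist of $\delta$ by $y$. The stable term of $H$ is
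\begin{equation}\label{eq:S}
S^H(\phi,h)=\frac1{k(H)}\sum_{M\in\mathcal L^H}(-1)^{\dim(A_M/A_H)}\frac{|W_0^M|}{|W_0^H|}\,\tau(M)\sum_{\delta\in\{M(\Q)\}}S\Phi_M(\phi,\delta)\,h^M(\delta).
\end{equation}
The distributions \eqref{eq:SO} are stable, by \cite[\S3]{K5} and parabolic descent. Hence so is $S^H(\phi,\cdot)$.

Let $\mathcal A(H)$ be the finite set of classes in $H^1(\Q,H)$ that are trivial at every $p$. For $\alpha\in\mathcal A(H)$ we identify $H_\alpha(\A_{\fin})$ with $H(\A_{\fin})$, up to inner automorphism. By Lemma \ref{lem:count}(a),(c), there are exactly $b(H)k(H)$ pairs $(\alpha,\pi)$ with $\pi\in\Pi_\phi(H_\alpha)$. So the right side below is an average.

\begin{proposition}\label{prop:average}
For every discrete parameter $\phi$ and every $h\in\mathcal H(H(\A_{\fin}))$,
\[
S^H(\phi,h)=\frac1{b(H)k(H)}\sum_{\alpha\in\mathcal A(H)}\ \sum_{\pi\in\Pi_\phi(H_\alpha)}L^{H_\alpha}(\pi,h).
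\]
\end{proposition}

\begin{proof}
We sum \eqref{eq:arthur} over the groups $H_\alpha$, and first collect the Levi subgroups. In \eqref{eq:arthur} and \eqref{eq:S}, the sum with weights $|W_0^M|/|W_0^H|$ can be replaced by a sum over conjugacy classes of parabolic subgroups, with weights $|\mathcal P(M)|^{-1}$. Here $M$ is a Levi component, and $\mathcal P(M)$ is the set of parabolic $\Q$-subgroups having this Levi component. As $H$ is quasisplit, each parabolic subgroup of $H_\alpha$ has the type of a standard parabolic subgroup $MN$ of $H$. This type occurs in $H_\alpha$ exactly when $\alpha$ comes from some $\beta\in H^1(\Q,M)$. The Levi component is then $M_\beta$, and $|\mathcal P(M_\beta)|=|\mathcal P(M)|$. The map $H^1(F,M)\to H^1(F,H)$ is injective for $F=\Q$ and $F=\Q_p$. For each standard $MN$ we are thus left with a sum over pairs $(\beta,\gamma)$, where $\beta\in\mathcal A(M)$ and $\gamma$ is an $\R$-elliptic class in $M_\beta(\Q)$.

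Next we collect the conjugacy classes. Each $\gamma$ is stably conjugate to a unique $\delta\in\{M(\Q)\}$, by \cite[Theorem 4.1]{K1} applied to a $z$-extension of $M$. Fix $\delta$, with $I\subset C$ as above. The pairs in its stable class are the twists of $(1,\delta)$ by the classes $x\in H^1(\Q,I)$, and two classes give the same pair when they agree in $H^1(\Q,C)$. The cohomology sequence of $I\to C\to C/I$, twisted by $x$, shows that $(\beta,\gamma)$ arises from $\bar\iota^M(\delta)/\iota^{M_\beta}(\gamma)$ classes $x$. The condition $\beta\in\mathcal A(M)$ says that the finite part $y$ of $x$ is one of the indices in \eqref{eq:SO}.

The connected centralizer of $\gamma$ is $I_x$. It has the same $\tau$ and $V$ as $I$, and the product formula gives
\[
(-1)^{q(I_x)}=(-1)^{q^*(I)}\prod_pe_p(I_y).
\]
The product formula also gives $e_\infty(H_\alpha)=1$. So the stable characters of $\phi$ on $H_\alpha(\R)$ and $H(\R)$ agree at stably conjugate points \cite{S1}, and $\Phi_{M_\beta}(\phi,\gamma)=\Phi_M(\phi,\delta)$. The total contribution of $\delta$ to the inner sums of \eqref{eq:arthur} is therefore
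\[
\frac{(-1)^{q^*(I)}\Phi_M(\phi,\delta)}{\bar\iota^M(\delta)V(I)}\sum_y\Big(\prod_pe_p(I_y)\Big)O_{\delta_y}(h_M)\cdot\Big(\tau(I)\sum_{x\mapsto y}d(I_x)\Big).
\]
By Lemma \ref{lem:count}, the last bracket equals $|H^1(\R,B_M)|=b(H)k(M)\tau(M)$ for every $y$. The contribution is thus $b(H)\tau(M)S\Phi_M(\phi,\delta)h^M(\delta)$, as required. The argument also shows that \eqref{eq:S} is a finite sum.
\end{proof}

\begin{remark}\label{rem:short}
If one grants the stable trace formula \cite{A4}, Theorem \ref{thm:main} follows at this point. Let $\widehat S^H$ be Arthur's stable linear form, and let $f_\phi$ be a function whose stable trace is $1$ at $\phi$ and $0$ at the other tempered parameters. The groups $H_\alpha$, $\alpha\in\mathcal A(H)$, make up a disjoint union of $K$-groups. On each of these, the sum of the $k(H)$ pseudo-coefficients in the packet of $\phi$ transfers to $k(H)f_\phi$ on $H$, and to $0$ on all proper endoscopic groups \cite[\S7]{S2}. So the average in Proposition \ref{prop:average} is $\widehat S^H(f_\phi h)$. It remains to insert $f'_\pi=\sum_{\phi'}\Delta(\phi',\pi)f_{\phi'}$ in the stable trace formula of $G$, and to use \eqref{eq:regwt}. We make no use of this remark: the next three sections replace the stable trace formula.
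\end{remark}

\section{Stabilization of the regular terms}\label{sec:reg}

Let $\phi$ be the parameter of $\pi$. For an endoscopic datum $G'$ over $\Q$ or $\R$, a sum over $\phi'$ is always taken over the $\widehat{G'}$-classes of real parameters that map to $\phi$. Such a $\phi'$ is discrete. If one exists, then $G'$ is elliptic over $\R$, with an elliptic maximal torus isomorphic to $B_G$; a global $G'$ is then elliptic and cuspidal. We write $\Delta(\phi',\pi)$ for Shelstad's spectral transfer factor, normalized compatibly with $\Delta_\infty$. Our aim is the identity
\begin{equation}\label{eq:goal}
L^G(\pi,h)=\sum_{G'\in\mathcal E_{\elll}(G)}\iota(G,G')\sum_{\phi'}\Delta(\phi',\pi)\,S^{G'}(\phi',h').
\end{equation}

Let $G^*$ be the quasisplit inner form of $G$. Fix a strongly regular $\gamma_0\in G^*(\Q)$ with cuspidal centralizer $T$. Write $\widehat Z=Z(\widehat G)$, so that $\widehat T/\widehat Z$ is dual to $T_{\ssc}$, and put
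\[
\K_v=\widehat T^{\Gamma_v}/\widehat Z^{\Gamma_v}\subset\widehat T/\widehat Z,\qquad\K=(\widehat T/\widehat Z)^\Gamma\cap\bigcap_v\K_v.
\]
The group $E_{\Q_v}(T)$ is dual to $\pi_0(\K_v)$. Since $T$ is cuspidal, $\K$ contains the identity component of $\K_\infty$.

Consider the pairs $(G',\delta)$, where $G'$ is an endoscopic datum over $\Q$ and $\delta$ is a stable class in $G'(\Q)$ matching $\gamma_0$. By strong regularity, there is a unique admissible isomorphism $G'_\delta\to T$ sending $\delta$ to $\gamma_0$. It carries the semisimple element of the datum to an element $s\in\K$. Conversely, $T$ and the coroots that are trivial on $s$ determine the pair. Thus $\Out_G(G')$ acts freely on the classes $\delta$, and we have the usual bijection $s\mapsto(G_s,\delta_s)$ from $\K$ onto the isomorphism classes of pairs (compare \cite[Lemma 9.7]{K4}). The same holds over $\R$, with $\K_\infty$ in place of $\K$. For $s\in\K_\infty$ we put
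\[
\Psi(s)=\sum_{\phi'}\Delta(\phi',\pi)\,\Phi(\phi',\delta_s).
\]
This vanishes for all but finitely many $s$. We extend $\Phi(\pi,\cdot)$ by zero from $G(\R)$ to $\mathbf G(\R)$.

\begin{lemma}\label{lem:real}
Let $\gamma\in\mathbf G(\R)$ be stably conjugate to $\gamma_0$, and let $x\in E_\R(T)$. Then
\[
\Phi(\pi,x\gamma)=\frac1{k(G)}\sum_{s\in\K_\infty}\langle s,x\rangle\,\Psi(s)\,\overline{\Delta_\infty(\delta_s,\gamma)}.
\]
\end{lemma}

\begin{proof}
We have $\Delta_\infty(\delta_s,x\gamma)=\langle s,x\rangle\Delta_\infty(\delta_s,\gamma)$ and $\langle s,x\rangle=\pm1$, so we may assume that $x=1$. Shelstad's inversion formula \cite[\S7]{S2} states that, for a test function $f$ on $\mathbf G(\R)$,
\[
\tr\pi(f)=|\mathcal S_\phi|^{-1}\sum_{(G',\phi')}\overline{\Delta(\phi',\pi)}\,f'(\phi').
\]
The sum is over isomorphism classes of pairs over $\R$, and $f'(\phi')$ is the stable trace of the transfer. We apply the Weyl integration formula to both sides and take complex conjugates. This gives
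\[
\Phi(\pi,\gamma)=k(G)^{-1}\sum_{(G',\phi')}\sum_\delta\Delta(\phi',\pi)\,\Phi(\phi',\delta)\,\overline{\Delta_\infty(\delta,\gamma)},
\]
where $\delta$ runs over the stable classes of $G'(\R)$ matching $\gamma$. Each term is independent of the normalization of the transfer factors and of the auxiliary data \cite[\S4.4]{LS}. The centralizer of $\phi$ lies in a maximal torus of $\widehat{G'}$, so $\Out_G(G')$ acts freely on the $\phi'$, as it does on the $\delta$. We may therefore sum over classes of pairs $(G',\delta)$ and then over all $\phi'$.
\end{proof}

\begin{lemma}\label{lem:rational}
\begin{itemize}
\item[(a)] Let $\gamma_{\fin}\in G(\A_{\fin})$ be stably conjugate to $\gamma_0$ at every $p$. Then $\gamma_{\fin}$ is conjugate to an element $\gamma_1\in\mathbf G(\Q)$.
\item[(b)] Let $X$ be the kernel of $E_\Q(T)\to\bigoplus_pE_{\Q_p}(T)$. The image of $X$ in $E_\R(T)$ is the annihilator of $\K$, and $|X|=b(T)/b(G)$.
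\end{itemize}
\end{lemma}

\begin{proof}
(a) Write the Galois action on $G$ as $\Int(u_\sigma)\circ\sigma$, where $u$ is a cochain in $G^*_{\ssc}$ with central coboundary $\partial u$. As $\gamma_0$ transfers to $G(\Q_p)$, the restriction of $u$ to $\Gamma_p$ is cohomologous to a cochain in $T_{\ssc}$. So $\partial u$ is trivial in $H^2(\Q_p,T_{\ssc})$ for every $p$. By Lemma \ref{lem:count}(d), $\partial u=\partial t$ for a cochain $t$ of $\Gamma$ in $T_{\ssc}$. Then $\alpha=tu^{-1}$ is a cocycle in $G_{\ssc}$, and $\gamma_0$ is a rational point of $G_\alpha$. This point is conjugate to $\gamma_{\fin}$ at almost all $p$ \cite[Proposition 7.1]{K4}, so the two differ by an element of $\bigoplus_pE_{\Q_p}(T)$. That element comes from $E_\Q(T)$, by Lemma \ref{lem:count}(c) for $T_{\ssc}$. Twisting by a preimage gives $\gamma_1$.

(b) By \eqref{eq:kott}, the characters of $\bigoplus_vH^1(\Q_v,T_{\ssc})$ that are trivial on $H^1(\Q,T_{\ssc})$ are those defined by the elements $s\in(\widehat T/\widehat Z)^\Gamma$. Such a character factors through $\bigoplus_vE_{\Q_v}(T)$ exactly when $s\in\K$. So the image of $E_\Q(T)$ in $\bigoplus_vE_{\Q_v}(T)$ is the annihilator of $\K$. This proves the first assertion, and shows that the image of $X$ has order $[\K_\infty:\K]$.

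The kernel of $X\to E_\R(T)$ is $E_\Q(T)\cap\ker^1(T)$. Now $E_\Q(T)$ is the preimage of $E_\Q(G^*)$ in $H^1(\Q,T)$, and $E_\Q(G^*)$ injects into $E_\R(G^*)$. So this kernel is that of $\ker^1(T)\to\ker^1(G^*)$. It is dual to the cokernel of the map $j$ in the exact sequence
\[
1\to\widehat T^\Gamma/\widehat Z^\Gamma\to\K\to\ker^1(\widehat Z)\xrightarrow{\ j\ }\ker^1(\widehat T).
\]
Therefore
\[
|X|=[\K_\infty:\K]\,|\coker j|=\frac{[\widehat T^{\Gamma_\infty}:\widehat T^\Gamma]}{[\widehat Z^{\Gamma_\infty}:\widehat Z^\Gamma]}\cdot\frac{|\coker j|}{|\ker j|}=\frac{b(T)}{b(G)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:regular}
Let $h=h^ph_p$. If $h_p$ and its transfers are supported on strongly $G$-regular elements, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Let $\gamma_0$, $\gamma_{\fin}$ and $\gamma_1$ be as in Lemma \ref{lem:rational}. The classes of $\mathbf G(\Q)$ that are conjugate to $\gamma_{\fin}$ are the $x\gamma_1$ with $x\in X$. We sum Lemma \ref{lem:real} over $X$. By Lemma \ref{lem:rational}(b) only the $s\in\K$ survive, and for these \eqref{eq:product} applies. Hence
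\begin{equation}\label{eq:fourier}
\sum_{\gamma\sim\gamma_{\fin}}\Phi(\pi,\gamma)=\frac{b(T)}{b(G)k(G)}\sum_{s\in\K}\Psi(s)\,\Delta_{\fin}(\delta_s,\gamma_{\fin}),
\end{equation}
where $\gamma$ runs over the classes of $G(\Q)$ that are conjugate to $\gamma_{\fin}$ in $G(\A_{\fin})$.

We substitute \eqref{eq:fourier} in \eqref{eq:regular}. The sum over $\gamma_{\fin}$ produces the normalized stable orbital integral $|D^{G_s}(\delta_s)|_{\fin}^{1/2}SO_{\delta_s}(h')$. The sum over $(\gamma_0,s)$ is a sum over classes of pairs $(G',\delta)$. So
\begin{multline}\label{eq:stabreg}
L^G(\pi,h)=\sum_{G'}\sum_{\phi'}\Delta(\phi',\pi)\sum_\delta\frac{b(T)\tau(T)}{|\Out_G(G')|\,b(G)k(G)}\\
\times\frac{\varepsilon(T)}{V(T)}\,\Phi(\phi',\delta)\,|D^{G'}(\delta)|_{\fin}^{1/2}SO_\delta(h'),
\end{multline}
where $\delta$ runs over the strongly $G$-regular stable classes of $G'(\Q)$ with cuspidal centralizer $T$.

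In the definition \eqref{eq:S} of $S^{G'}(\phi',h')$, only strongly $G$-regular $\delta$ contribute, and $M'$ is the centralizer of $A_T$. The two sums merge as in \eqref{eq:regular}. By parabolic descent and the product formula for $D^{M'}(\delta)$,
\[
S^{G'}(\phi',h')=\sum_\delta\frac{k(M')\tau(M')}{k(G')}\cdot\frac{\varepsilon(T)}{V(T)}\,\Phi(\phi',\delta)\,|D^{G'}(\delta)|_{\fin}^{1/2}SO_\delta(h'),
\]
with $\delta$ as in \eqref{eq:stabreg}. It remains to compare the constants. We have $B_{M'}=T$ and $B_{G'}\cong B_G$ over $\R$, so Lemma \ref{lem:count}(a),(b) gives
\[
\frac{\tau(G)}{\tau(G')}\cdot\frac{k(M')\tau(M')}{k(G')}=\tau(G)\,\frac{|H^1(\R,T)|}{|H^1(\R,B_G)|}=\frac{b(T)\tau(T)}{b(G)k(G)}.\qedhere
\]
\end{proof}

\section{Characters at a split prime}\label{sec:split}

In this section $H$ is a split group over $\Z_p$, with split maximal torus $A$, Weyl group $W$, and a Borel subgroup containing $A$. We give $K=H(\Z_p)$ and $A(\Z_p)$ volume $1$. A cover of $H$ is assumed to be split, with $\zeta$ unramified. Then $\zeta$ extends to an unramified unitary character of $\widetilde H(\Q_p)$, and we remove the cover by twisting with this character.

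Let $X^+$ be the set of strictly dominant cocharacters of $A$. For $\lambda\in X^+$, the elements of $\lambda(p)A(\Z_p)$ are strongly regular, and conjugation is an open embedding
\[
(A(\Q_p)\backslash H(\Q_p))\times\lambda(p)A(\Z_p)\longrightarrow H(\Q_p).
\]
Choose a test function $u_\lambda$ supported on its image, whose normalized orbital integral is $1$ on $\lambda(p)A(\Z_p)$. For an irreducible smooth representation $\sigma$, let $\Exp(\sigma)$ be the multiset of unramified characters of $A(\Q_p)$ in its normalized Jacquet module. By Casselman's theorem \cite{C1}, $|D^H|^{1/2}\Theta_\sigma$ agrees on $\lambda(p)A(\Z_p)$ with the character of this module. Hence
\begin{equation}\label{eq:cass}
\tr\sigma(u_\lambda)=\sum_{\chi\in\Exp(\sigma)}\chi(\lambda(p)).
\end{equation}
If $\chi\in\Exp(\sigma)$, then $\sigma$ embeds in the normalized principal series $i(\chi)$, and has Iwahori-fixed vectors \cite[\S2]{C2}.

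For an unramified character $\chi$, define $\nu_\chi\in X^*(A)\otimes\R$ by $|\chi(\lambda(p))|=p^{\langle\nu_\chi,\lambda\rangle}$. For example, the exponent of the trivial representation has $\nu_\chi=\rho$. Fix a $W$-invariant inner product. Let $\ang_H(\chi)$ be the fraction of a small ball around $\nu_\chi$ that lies in the closed dominant chamber. It vanishes unless $\nu_\chi$ is dominant, and $\sum_{w\in W}\ang_H(w\chi)=1$.

\begin{lemma}\label{lem:angle}
For irreducible $\sigma$, let $n(\sigma)$ be the average of $\dim\sigma^{gKg^{-1}}$, as $g$ runs over the finite quotient of $H_{\ad}(\Q_p)$ by the image of $H(\Q_p)$. Then
\[
n(\sigma)=\sum_{\chi\in\Exp(\sigma)}\ang_H(\chi).
\]
\end{lemma}

\begin{proof}
We first recall why, for $\nu_\chi$ dominant, every irreducible subrepresentation $\sigma$ of $i(\chi)$ is conjugate under $H_{\ad}(\Q_p)$ to the $K$-spherical constituent.

Suppose that $H$ has connected center. So does the Levi subgroup $L$ whose roots are those orthogonal to $\nu_\chi$. The principal series of $L$ induced from $\chi$ is unitary up to a twist. It is irreducible by Kato's criterion \cite{Ka}: since $\widehat L$ has simply connected derived group, the stabilizer of $\chi$ in the Weyl group of $L$ is generated by the reflections $s_\alpha$ with $\chi(\alpha^\vee(p))=1$. By the Langlands classification, $i(\chi)$ has a unique irreducible subrepresentation, the image of the standard intertwining operator from the opposite parabolic subgroup. It is spherical by the Gindikin--Karpelevich formula \cite[Theorem 3.1]{C2}.

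In general, $i(\chi)$ is the restriction of an unramified principal series of the group $H_1=(H\times A)/Z(H)$, which has connected center. The sum of the $H_1(\Q_p)$-translates of $\sigma$ contains the spherical vector, by the case just treated. So one of these translates is $K$-spherical, as claimed.

Now both sides of the lemma vanish unless $\sigma$ is a constituent of some $i(\chi)$, and both are constant on $H_{\ad}(\Q_p)$-orbits. Among the constituents of $i(\chi)$, both vanish outside the orbit of the spherical one. This is clear for the left side, and we have just proved it for the right side. Finally, both sides have sum $1$ over a composition series of $i(\chi)$. Indeed $i(\chi)$ has a one-dimensional space of vectors fixed by $gKg^{-1}$, and its exponents are the $w\chi$, $w\in W$. So the two sides are equal.
\end{proof}

\begin{definition}
A distribution $\Lambda=\sum_\sigma c(\sigma)\tr\sigma$ on $H(\Q_p)$, with $c(\sigma)\in\C$, is \emph{balanced} if
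\begin{enumerate}
\item for each open compact subgroup, only finitely many $\sigma$ with $c(\sigma)\ne0$ have nonzero fixed vectors;
\item $\Lambda(1_{gKg^{-1}})=\Lambda(1_K)$ for all $g\in H_{\ad}(\Q_p)$.
\end{enumerate}
\end{definition}

For balanced $\Lambda$, formula \eqref{eq:cass} and Lemma \ref{lem:angle} give finitely many constants $c_\chi$ such that
\begin{equation}\label{eq:recover}
\Lambda(u_\lambda)=\sum_\chi c_\chi\,\chi(\lambda(p))\quad(\lambda\in X^+),\qquad\Lambda(1_K)=\sum_\chi c_\chi\ang_H(\chi).
\end{equation}
The first equation determines the $c_\chi$. Indeed the semigroup $X^+$ generates $X_*(A)$, so distinct characters are linearly independent on it.

\begin{proposition}\label{prop:unit}
Let $H'$ run over a finite family of split endoscopic groups of $H$, for each of which $1_K$ transfers to the unit $1_{K'}$. Each $u_\lambda$ has transfers $u'_\lambda$ supported on strongly $H$-regular elements. Let $\Lambda$ and $\Lambda_{H'}$ be balanced distributions, and suppose that
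\[
\Lambda(u_\lambda)=\sum_{H'}\Lambda_{H'}(u'_\lambda)\qquad\text{for all }\lambda\in X^+.
\]
Then $\Lambda(1_K)=\sum_{H'}\Lambda_{H'}(1_{K'})$.
\end{proposition}

\begin{proof}
Identify a split maximal torus of $H'$ with $A$ by an admissible isomorphism. On a split torus, the definition in \cite[\S3]{LS} reduces to $\Delta_p(a,a)=c\,\eta(a)$, with $c$ a constant and $\eta$ a unitary character. Both units have normalized orbital integral $1$ at the regular points of $A(\Z_p)$, so $c=1$ and $\eta$ is unramified.

Let $W^1$ be the set of $w\in W$ that carry the dominant chamber of $H$ into that of $H'$. A strongly regular stable class that meets $A(\Q_p)$ is a single conjugacy class, so we can take
\[
u'_\lambda=\sum_{w\in W^1}\eta(w\lambda(p))\,u^{H'}_{w\lambda}.
\]
If $c'_\chi$ are the constants of $\Lambda_{H'}$ in \eqref{eq:recover}, then
\[
\Lambda_{H'}(u'_\lambda)=\sum_\chi c'_\chi\sum_{w\in W^1}\big(w^{-1}(\eta\chi)\big)(\lambda(p)).
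\]
Summing over $H'$ gives the expansion \eqref{eq:recover} of $\Lambda(u_\lambda)$. Hence
\[
\Lambda(1_K)=\sum_{H'}\sum_\chi c'_\chi\sum_{w\in W^1}\ang_H(w^{-1}(\eta\chi)).
\]
The dominant chamber of $H'$ is tiled by the $W^1$-translates of that of $H$, and $\nu_{\eta\chi}=\nu_\chi$. So the inner sum is $\ang_{H'}(\chi)$, and we conclude by \eqref{eq:recover} for $H'$.
\end{proof}

\section{Proof of the multiplicity formula}\label{sec:proof}

One more lemma is needed to choose the prime.

\begin{lemma}\label{lem:prime}
Given $h$, there is a number field with the following property. If $p$ splits completely in it, then $L^G(\pi,h\circ\Int g)=L^G(\pi,h)$ for all $g\in G_{\ad}(\Q_p)$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal $\Q$-torus of $G_{\ad}$, split by a Galois extension $F$. Let $U$ be an open subgroup of $T(\A_{\fin})$ that fixes $h$. The group $\mathcal C=T(\A)/T(\Q)T(\R)^0U$ is finite. For $\lambda$ in a basis of $X_*(T)$, the map $N_{F/\Q}\circ\lambda$ from $\A_F^\times/F^\times$ to $\mathcal C$ has open kernel. Take the class field of the intersection of these kernels.

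If $p$ splits completely in this field, then $T(\Q_p)$ is generated by the groups $N_{F/\Q}\lambda(F_{\mathfrak p}^\times)$ with $\mathfrak p\mid p$, and so has trivial image in $\mathcal C$. For $g\in T(\Q_p)$ there is then a $t\in T(\Q)$ with $t_\infty\in T(\R)^0$ and $t_{\fin}\in gU$. The rational automorphism $\Int t$ preserves the discrete spectrum. It is inner on $G(\R)$, and it acts on $h$ as $g$ does. This proves the assertion for $g\in T(\Q_p)$. As $T$ is split at $p$, the group $G_{\ad}(\Q_p)$ is the product of $T(\Q_p)$ and the image of $G(\Q_p)$.
\end{proof}

\begin{theorem}\label{thm:general}
The identity \eqref{eq:goal} holds for every discrete series representation $\pi$ of $G(\R)$ and every $h\in\mathcal H(G(\A_{\fin}))$.
\end{theorem}

\begin{proof}
We may assume that $h$ is a product of local functions. Choose a finite set $S$ of places outside which $G$ and its cover are unramified and $h$ is the unit. Let $\mathcal E_S$ be the finite set of $G'\in\mathcal E_{\elll}(G)$ that are unramified outside $S$. By Chebotarev's theorem, there is a prime $p\notin S$ such that
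\begin{enumerate}
\item $G$, all $G'\in\mathcal E_S$ and their covers are split at $p$, and the characters $\zeta$ are unramified there;
\item $1_{K_p}$ transfers to $1_{K'_p}$ for all $G'\in\mathcal E_S$;
\item the conclusion of Lemma \ref{lem:prime} holds.
\end{enumerate}
Write $h=h^p1_{K_p}$. If $G'\notin\mathcal E_S$, then $h$ and all the functions $h^pu_\lambda$ transfer to $0$ on $G'$. This follows from section \ref{sec:transfer}, together with the remark that a group ramified at $p$ has no split maximal torus over $\Q_p$.

Define distributions on $G(\Q_p)$, and on $G'(\Q_p)$ for $G'\in\mathcal E_S$, by
\[
\Lambda(f)=L^G(\pi,h^pf),\qquad\Lambda_{G'}(f)=\iota(G,G')\sum_{\phi'}\Delta(\phi',\pi)\,S^{G'}(\phi',(h^p)'f).
\]
The distribution $\Lambda$ is balanced, by its definition and by (3). Each $\Lambda_{G'}$ satisfies the first condition for being balanced by Proposition \ref{prop:average}. It satisfies the second because it is stable, and conjugation by $G'_{\ad}(\Q_p)$ preserves stable orbital integrals.

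Proposition \ref{prop:regular} gives $\Lambda(u_\lambda)=\sum_{G'}\Lambda_{G'}(u'_\lambda)$ for all $\lambda\in X^+$. Proposition \ref{prop:unit} then gives $\Lambda(1_{K_p})=\sum_{G'}\Lambda_{G'}(1_{K'_p})$, which is \eqref{eq:goal} for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:regwt}, the left side of \eqref{eq:goal} is $\tr R_{\disc}(\pi,h)$. On the right side we insert the definition \eqref{eq:S}, with $k(G')=|\mathcal S_{\phi'}|$. Finally, $1_{K_0}$ acts as the projection onto the $K_0$-fixed vectors, so its trace is $m_{\disc}(\pi,K_0)$.
\end{proof}

\section{Stable $L^2$-Lefschetz numbers}\label{sec:lef}

Theorem \ref{thm:general} has no condition on the weight, so it also gives the stable Lefschetz formula of Kottwitz and of \cite[\S9]{P}. Let $\mu$ be an irreducible finite-dimensional representation of $G$, and let $\phi$ be the discrete parameter attached to its contragredient. By \cite[\S\S2--3]{A1}, the $L^2$-Lefschetz number of $h$ is
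\[
\mathcal L_\mu(h)=(-1)^{q(G)}\sum_{\pi\in\Pi_\phi(G)}L^G(\pi,h).
\]
Summing \eqref{eq:goal} over the packet, we obtain the following.

\begin{corollary}
For every $\mu$ and every $h\in\mathcal H(G(\A_{\fin}))$,
\[
\mathcal L_\mu(h)=(-1)^{q(G)}\sum_{G'\in\mathcal E_{\elll}(G)}\iota(G,G')\sum_{\phi'}\Big(\sum_{\pi\in\Pi_\phi(G)}\Delta(\phi',\pi)\Big)S^{G'}(\phi',h').
\]
\end{corollary}

\end{document}
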